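\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dz}{\tfrac{\dd}{\dd\xi}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\sinf}{s_{-\infty}}
\newcommand{\lmu}{\underline{\mu}}

\title{A short proof of the existence and uniqueness of travelling waves in a PDE--ODE system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitra, Hughes, Sonner, Eberl and Dockery proved that a model of cellulolytic biofilms, which couples a degenerate and singular diffusion equation to an ODE, has a travelling wave (TW) with a sharp front for exactly one speed. We give a short proof of their theorem. Beyond calculus, it needs only the theorems of Peano and Arzel\`a--Ascoli.

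The wave is found by shooting from its tail in a scalar equation. Comparison with one explicit lower solution shows both that the shooting succeeds and that the front is sharp. The same comparison lemma gives the uniqueness of the speed. One of the two parameter conditions in the original theorem turns out to be superfluous, and the other is necessary and sufficient.
\end{abstract}

\textbf{Keywords:} travelling waves, sharp front, degenerate diffusion, lower solution, biofilm

\tableofcontents

\section{Introduction}
This paper concerns travelling wave (TW) solutions of the system
\begin{subequations}\label{eq:PDE}
\begin{align}
\partial_t M&=\partial_x[D(M)\,\partial_x M]+(f(S)-\lambda)M,\\
\partial_t S&=-\gamma f(S)M,
\end{align}
\end{subequations}
with $x\in\R$, $t>0$ and constants $\lambda,\gamma\in(0,1)$. The coefficient $D$ vanishes at $M=0$ and blows up at $M=1$. In the biofilm model of Eberl et al.\ \cite{EJDW}, $M$ is the density of bacteria, $S$ is the concentration of the immobile cellulose on which they feed, and
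\begin{align}\label{eq:example}
D(m)=\frac{\delta\,m^a}{(1-m)^b},\qquad f(s)=\frac{s}{\kappa+s}.
\end{align}
The waves of interest have a sharp front, ahead of which $(M,S)=(0,1)$ identically.

Mitra, Hughes, Sonner, Eberl and Dockery \cite[Theorem 2.1]{MHSED} showed, under two conditions on the parameters, that such a wave exists for exactly one speed $v$. Theirs is the only proof known to us. It starts at the front, where the orbit equation has many solutions. The relevant orbit is constructed as a limit of regularised orbits, and an integrating factor estimate shows that no other orbit reaches the front at a finite position. This orbit is then proved to depend monotonically and continuously on $v$, and its limits as $v\to0$ and $v\to\infty$ are found, the latter by a recursion over subintervals. A separate argument keeps $M$ away from $1$.

Here we start at the tail. In suitable variables the orbit equation is $w'=\beta(cw)-h(y)$, where $c=v^2/\gamma$ and $\beta$ is bounded, continuous and non-decreasing. Solved from the tail, this equation has exactly one global solution for each $c$. No regularisation is needed, and the singularity of $D$ is absorbed in the bound $\beta<1$. We increase $c$ from $0$ until the solution first hits the front state. A single lower solution, explicit up to one constant, shows that this happens and that the front lies at a finite position.

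The method has a long history for scalar equations. For degenerate Fisher--KPP equations, the slowest wave is known to be the sharp one, see Aronson \cite{Aronson}, S\'anchez-Gardu\~no and Maini \cite{SGM}, and Malaguti and Marcelli \cite{MM}. The last paper uses comparison for a first order problem. The work closest to ours in technique is that of Engui\c{c}a, Gavioli and Sanchez \cite{EGS}, who met our scalar boundary value problem, with $\beta$ a power, in the study of $p$-Laplacian diffusion. Other nonlinearities were treated in \cite{CS,GS}. Shooting in such equations in the direction where monotonicity gives uniqueness appears in Dr\'abek and Tak\'a\v{c} \cite{DT}. Bounding a speed by the supremum of a quotient formed from a trial function goes back to Hadeler and Rothe \cite{HR}.

Related degenerate PDE--ODE systems without the loss term $-\lambda M$, whose profiles are monotone, were studied in \cite{MS,MST}. For \eqref{eq:PDE}, the reduction to a planar system and the transform $\Phi$ used below are taken from \cite{MHSED}. A first integral of the same kind occurs, for linear diffusion, in \cite{Kallen}. Our contribution is the lower solution that serves both purposes above, together with a short argument for uniqueness. No result of the cited papers is used in the proof.

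The paper is arranged as follows. Section~\ref{sec:prelim} contains the hypotheses and the main result, Theorem~\ref{theo:main}. The proof is given in Section~\ref{sec:existence}. Section~\ref{sec:interpretation} describes what the result adds for the biofilm model.

\section{Preliminaries and main result}\label{sec:prelim}
The hypotheses on $D$ and $f$ are those of \cite{MHSED}:
\begin{enumerate}[label=(P\arabic*)]
\item\label{prop:D} $D\in C^1([0,1))$ is non-negative and increasing. For some $a,b>1$, the limits of $D(m)/m^a$ as $m\searrow0$ and of $(1-m)^bD(m)$ as $m\nearrow1$ are finite and positive.
\item\label{prop:f} $f\in C^1([0,1])$ is increasing, with $f(0)=0$, $\lambda<f(1)\le1$, and $f'(0)=1/\kappa$ for some $\kappa\in(0,1]$.
\end{enumerate}

\subsection{Auxiliary quantities and the TW system}
For $s\in(0,1]$, put
\begin{align}\label{eq:FlG}
F(s):=\int_s^1\frac{\dd\varrho}{f(\varrho)},\qquad
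\ell(s):=\frac{1-s-\lambda F(s)}{\gamma},\qquad
\Gf(s):=\gamma\int_s^1\frac{1-\ell(\varrho)}{f(\varrho)}\,\dd\varrho .
\end{align}
Since $\gamma\ell'=\lambda/f-1$, the function $\ell$ is concave and $\ell'(1)<0$. Moreover $\ell(1)=0$, and $\ell(0^+)=-\infty$ because $f(s)=O(s)$. Hence $\ell$ has exactly one zero $\sinf$ in $(0,1)$, and $\ell>0$ in $(\sinf,1)$. We also use
\begin{align}\label{eq:PhiPsi}
\Psi(m):=\int_0^m D(\varrho)\,\dd\varrho,\qquad \Phi(m):=\int_0^m \varrho\,D(\varrho)\,\dd\varrho .
\end{align}
By \ref{prop:D}, both are increasing homeomorphisms of $[0,1)$ onto $[0,\infty)$, with positive derivative in $(0,1)$.

In the coordinate $\xi=x-vt$, the problem considered in \cite[Theorem 2.1]{MHSED} is
\begin{align}\label{eq:DS}
D(M)\,\dz M=v\,[\ell(S)-M],\qquad \dz S=\frac{\gamma}{v}f(S)\,M,
\end{align}
\begin{align}\label{eq:BC}
(M,S)(-\infty)=(0,\sinf),\qquad (M,S)(\xi)=(0,1)\ \text{ for all }\xi\ge0 .
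\end{align}
Differentiating the first equation in \eqref{eq:DS} and inserting the second gives back \eqref{eq:PDE}. As usual, the flux $D(M)\dz M$ means $\dz\Psi(M)$. The values $M=1$ and $S=0$ are excluded, since $D$ and $\ell$ are not defined there.

\begin{definition}[Travelling wave]
A TW with speed $v>0$ is a pair $(M,S):\R\to[0,1)\times(0,1]$ with $\Psi(M),S\in C^1(\R)$ that satisfies \eqref{eq:DS}--\eqref{eq:BC}.
\end{definition}

\subsection{Main theorem}
\begin{theorem}[Existence and uniqueness of the TW]\label{theo:main}
Let \ref{prop:D}--\ref{prop:f} hold. A TW exists if and only if
\begin{align}\label{eq:Gpos}
\Gf(s)>0\quad\text{for all } s\in(\sinf,1).
\end{align}
In that case its speed $v>0$ is unique, and the TW is unique up to translation.
\end{theorem}

\begin{remark}[Relation to the original statement]
Theorem 2.1 of \cite{MHSED} gives existence and uniqueness of the speed under \eqref{eq:Gpos} and the further condition $\ell(f^{-1}(\lambda))>1$, that is, $\max\ell>1$. It is therefore contained in Theorem~\ref{theo:main}. Non-existence is proved in \cite[Proposition 3.6]{MHSED} when $\Gf$ takes a negative value in $(\sinf,1)$. Theorem~\ref{theo:main} also covers the case where $\Gf$ only touches zero.
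\end{remark}

\section{The existence of travelling waves}\label{sec:existence}

\subsection{The scalar problem}
We take $y=F(S)$ as the independent variable. The front is then at $y=0$ and the tail at $y=Y:=F(\sinf)$. Let $h(y):=\ell(F^{-1}(y))$ for $y\in[0,Y]$. Then $h'=(f\circ F^{-1}-\lambda)/\gamma$, so $|h'|\le1/\gamma$, and
\begin{align}\label{eq:h}
h(0)=h(Y)=0,\qquad 0<h(y)\le y/\gamma\ \text{ in }(0,Y).
\end{align}
In this variable, condition \eqref{eq:Gpos} reads
\begin{align}\label{eq:G}
G(y):=\int_0^y(1-h)>0\quad\text{for all }y\in(0,Y).
\end{align}
Define $\beta:\R\to[0,1)$ by $\beta=\Phi^{-1}$ on $[0,\infty)$ and $\beta=0$ on $(-\infty,0)$. It is continuous and non-decreasing. For $c\ge0$, consider
\begin{align}\label{eq:W}
w'=\beta(cw)-h(y).
\end{align}
For $c>0$, we call a solution $w\in C^1([0,Y])$ of \eqref{eq:W} \emph{sharp} if
\begin{align}\label{eq:sharp}
w(0)=w(Y)=0,\qquad w>0\text{ in }(0,Y),\qquad \int_0^{Y/2}\frac{\dd y}{\mu(y)}<\infty,\quad\text{where }\mu:=\beta(cw).
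\end{align}

\begin{lemma}[TWs and sharp solutions]\label{lemma:reduction}
Let $v>0$ and $c=v^2/\gamma$. Up to translation, the TWs with speed $v$ correspond one-to-one to the sharp solutions of \eqref{eq:W}.
\end{lemma}

\begin{proof}
Let $(M,S)$ be a TW. Since $S$ is non-decreasing, the set $I:=\{\sinf<S<1\}$ is an interval $(\xi_-,\xi_+)$ with $-\infty\le\xi_-<\xi_+\le0$. Outside $I$ the function $S$ is at an extremum, so $\dz S=0$ and $M=0$. In $I$ we have $M>0$, because at a zero of $M$ the non-negative function $\Psi(M)$ would have the derivative $v\,\ell(S)>0$.

Thus $y=F(S(\xi))$ satisfies $\dz y=-\gamma M/v<0$ in $I$, and maps $I$ diffeomorphically onto $(0,Y)$. The function $\mu(y):=M(\xi)$ tends to $0$ at both ends of $(0,Y)$. By the chain rule, \eqref{eq:DS} becomes
\begin{align}\label{eq:chain}
\Phi(\mu)'=c\,(\mu-h),\qquad \xi=\xi_+-\frac{v}{\gamma}\int_0^y\frac{\dd\eta}{\mu(\eta)} .
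\end{align}
Hence $w:=\Phi(\mu)/c$ is a sharp solution, and \eqref{eq:chain} recovers $(M,S)$ from $w$ and $\xi_+$.

Conversely, let $w$ be sharp. The second formula in \eqref{eq:chain}, with $\xi_+=0$, maps $(0,Y)$ diffeomorphically onto an interval $I=(\xi_-,0)$. Set $(M,S)=(\mu(y),F^{-1}(y))$ in $I$. Extend this pair by the equilibrium $(0,1)$ to $\xi\ge0$ and, if $\xi_-$ is finite, by the equilibrium $(0,\sinf)$ to $\xi\le\xi_-$. The pair is continuous and satisfies \eqref{eq:BC}. By the same chain rule, it solves \eqref{eq:DS} away from the endpoints of $I$. The right hand sides of \eqref{eq:DS} are continuous on $\R$, so $\Psi(M)$ and $S$ are $C^1$, and \eqref{eq:DS} holds, across these points too.
\end{proof}

\subsection{The solution starting from the tail}

\begin{lemma}[Comparison]\label{lemma:comparison}
Let $w$ solve \eqref{eq:W} on $[p,q]\subset[0,Y]$, and let $z\in C^1([p,q])$ be a lower solution, i.e.\ $z'\le\beta(cz)-h$. If $w(p)>z(p)$, then $w>z$ on $[p,q]$.
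\end{lemma}

\begin{proof}
As long as $w>z$, we have $(w-z)'\ge\beta(cw)-\beta(cz)\ge0$. So $w-z$ cannot reach $0$.
\end{proof}

\begin{lemma}[Shooting from the tail]\label{lemma:shooting}
For each $c\ge0$, equation \eqref{eq:W} has exactly one solution $w_c$ on $[0,Y]$ with $w_c(Y)=0$. It is positive in $(0,Y)$, and $c\mapsto w_c$ is continuous in the uniform norm.
\end{lemma}

\begin{proof}
The right hand side of \eqref{eq:W} is continuous and bounded on $[0,Y]\times\R$, so Peano's theorem gives a solution on all of $[0,Y]$. By Lemma~\ref{lemma:comparison}, two solutions that differ somewhere also differ at $Y$, which gives uniqueness.

At any point of $(0,Y)$ where $w_c\le0$ we have $w_c'=-h<0$. From such a point on, $w_c$ would decrease strictly, contradicting $w_c(Y)=0$.

Finally, $|w_c'|\le1+\max h$, so the family $\{w_c\}$ is precompact by the Arzel\`a--Ascoli theorem. If $c_k\to c$, then every uniform limit point of $(w_{c_k})$ satisfies $w(y)=\int_y^Y(h-\beta(cw))$, and so equals $w_c$.
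\end{proof}

\subsection{A lower solution}

\begin{lemma}[The lower solution]\label{lemma:lower}
Assume \eqref{eq:G}. For $n\ge1$ large enough, the functions
\begin{align}\label{eq:lower}
\lmu(y):=\frac{n\sqrt y}{1+n\sqrt y},\qquad z(y):=\int_0^y(\lmu-h)
\end{align}
have the following properties: $z>0$ in $(0,Y]$, and the quotient $R:=\Phi(\lmu)/z$ is bounded in $(0,Y]$ and tends to $0$ as $y\searrow0$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, there is $y_0\in(0,Y)$ such that $h<\sqrt y/(1+\sqrt y)\le\lmu$ in $(0,y_0]$ for all $n\ge1$. Hence $z>0$ there. On $[y_0,Y]$ the function $G$ is positive, where $G(Y)>0$ follows from \eqref{eq:G} and $G'(Y)=1$. As $n\to\infty$ we have $0\le G-z\le\int_0^Y(1-\lmu)\to0$. So $z>0$ on $[y_0,Y]$ as well, once $n$ is large.

Fix such an $n$. Then $R$ is continuous in $(0,Y]$. As $y\searrow0$,
\[
z(y)\sim\tfrac23\,n\,y^{3/2},\qquad \Phi(\lmu)\le\lmu^2D(\lmu)=O(y^{1+a/2}).
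\]
Since $a>1$, it follows that $R(y)\to0$.
\end{proof}

The inequality $R\le c$ is equivalent to $\lmu\le\beta(cz)$, and since $z'=\lmu-h$ it says precisely that $z$ is a lower solution. As $z(0)=0$, Lemma~\ref{lemma:comparison} gives, for any $q\in(0,Y]$,
\begin{align}\label{eq:key}
R\le c\ \text{ in }(0,q]\quad\text{and}\quad w_c(0)>0\qquad\Longrightarrow\qquad w_c>z\ \text{ on }[0,q].
\end{align}

\subsection{Existence, uniqueness and non-existence}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:main}}]
By Lemmas~\ref{lemma:reduction} and \ref{lemma:shooting}, it suffices to show that $w_c$ is sharp for exactly one $c>0$ if \eqref{eq:G} holds, and for none otherwise.

\medskip
\emph{Existence.} Assume \eqref{eq:G}. The continuous function $c\mapsto w_c(0)$ takes the value $\int_0^Yh>0$ at $c=0$. It is non-positive at $c=\sup R$, since otherwise \eqref{eq:key} with $q=Y$ would give $0=w_c(Y)>z(Y)>0$. Let $c_*>0$ be its first zero.

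Choose $q\in(0,Y)$ such that $R\le c_*/2$ in $(0,q]$. Then \eqref{eq:key} applies to every $c\in[c_*/2,c_*)$, and letting $c\nearrow c_*$ gives $w_{c_*}\ge z$ on $[0,q]$. Therefore
\[
\beta(c_*w_{c_*})\ge\beta(c_*z)\ge\lmu\quad\text{on }[0,q].
\]
Since $1/\lmu=1+1/(n\sqrt y)$ is integrable at $0$, the solution $w_{c_*}$ is sharp.

\medskip
\emph{Uniqueness.} Let $w_c$ be sharp and $\mu=\beta(cw_c)$. Dividing $\Phi(\mu)'=c(\mu-h)$ by $\mu$ gives
\begin{align}\label{eq:Psi}
\Psi(\mu)'=c\,(1-h/\mu)\quad\text{in }(0,Y).
\end{align}
By \eqref{eq:h} and \eqref{eq:sharp}, we have $0\le\int_0^yh/\mu\le(y/\gamma)\int_0^y1/\mu=o(y)$. Hence
\begin{align}\label{eq:front}
\Psi(\mu(y))=cy+o(y)\quad\text{as }y\searrow0 .
\end{align}
Suppose that $w_{c_1}$ and $w_{c_2}$ are both sharp, with $c_1<c_2$, and put $\mu_i=\beta(c_iw_{c_i})$. By \eqref{eq:front}, $\mu_1<\mu_2$ in some interval $(0,p]$. Thus $w_{c_2}(p)-w_{c_1}(p)=\int_0^p(\mu_2-\mu_1)>0$. Since $w_{c_1}\ge0$ and $c_1<c_2$, the function $w_{c_1}$ is a lower solution for $c=c_2$. Lemma~\ref{lemma:comparison} now gives $w_{c_2}(Y)>w_{c_1}(Y)$, although both values are $0$.

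\medskip
\emph{Non-existence.} If some $w_c$ is sharp, then $0<w_c(y)=\int_0^y(\mu-h)<G(y)$ for $y\in(0,Y)$, because $\mu<1$. So \eqref{eq:G} is necessary.
\end{proof}

\begin{remark}[The tail is infinite]
The case $\xi_->-\infty$, allowed for in Lemma~\ref{lemma:reduction}, does not occur. It would make $1/\mu$ integrable at $Y$. As $h\le(Y-y)/\gamma$, integrating \eqref{eq:Psi} over $(y,Y)$ would then give $\Psi(\mu(y))=-c\,(Y-y)+o(Y-y)$, which is negative near $Y$. Thus $M>0$ everywhere behind the front.
\end{remark}

\section{Interpretation of the results}\label{sec:interpretation}
The identity $w(y)=\int_0^y(\mu-h)$ explains condition \eqref{eq:Gpos}. The biomass has to exceed $h$ on average over every stretch that begins at the front, while staying below the maximal density $1$. Theorem~\ref{theo:main} shows that this is the only obstruction. In particular, within the class \ref{prop:D} the diffusion coefficient influences the speed and shape of the wave but has no influence on its existence.

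If the extra condition $\max\ell>1$ of \cite{MHSED} fails, then \eqref{eq:Gpos} holds automatically, since $\ell\le1$ and $\ell(1)=0$. For example, $f\le1$ gives $F(s)\ge1-s$, and hence $\ell\le(1-\lambda)/\gamma$. A TW therefore exists whenever
\[
1-\gamma\le\lambda<f(1).
\]
For the functions \eqref{eq:example} with $\kappa=0.01$ and $\gamma=0.4$, this is the range $0.6\le\lambda<100/101$. In \cite[Section 5.2.3]{MHSED}, waves were computed for $\lambda=0.6$ and $\lambda=0.8$, outside the scope of the theorem proved there, and none could be found numerically for $\lambda\ge0.9$. Theorem~\ref{theo:main} confirms that waves exist in the first two cases, and shows that they persist for all larger $\lambda<f(1)$.

\begin{thebibliography}{99}

\bibitem{Aronson}
D.G. Aronson.
Density-dependent interaction-diffusion systems.
In \emph{Dynamics and Modelling of Reactive Systems}, pages 161--176. Academic Press, 1980.

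\bibitem{CS}
I. Coelho and L. Sanchez.
Travelling wave profiles in some models with nonlinear diffusion.
\emph{Appl. Math. Comput.}, 235:469--481, 2014.

\bibitem{DT}
P. Dr\'abek and P. Tak\'a\v{c}.
New patterns of travelling waves in the generalized Fisher--Kolmogorov equation.
arXiv:1502.04808, 2015.

\bibitem{EJDW}
H.J. Eberl, E.M. Jalbert, A. Dumitrache, and G.M. Wolfaardt.
A spatially explicit model of inverse colony formation of cellulolytic biofilms.
\emph{Biochem. Eng. J.}, 122:141--151, 2017.

\bibitem{EGS}
R. Engui\c{c}a, A. Gavioli, and L. Sanchez.
A class of singular first order differential equations with applications in reaction-diffusion.
\emph{Discrete Contin. Dyn. Syst.}, 33(1):173--191, 2013.

\bibitem{GS}
M. Garrione and L. Sanchez.
Monotone traveling waves for reaction-diffusion equations involving the curvature operator.
\emph{Bound. Value Probl.}, 2015. doi:10.1186/s13661-015-0303-y.

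\bibitem{HR}
K.P. Hadeler and F. Rothe.
Travelling fronts in nonlinear diffusion equations.
\emph{J. Math. Biol.}, 2:251--263, 1975.

\bibitem{Kallen}
A. K\"all\'en.
Thresholds and travelling waves in an epidemic model for rabies.
\emph{Nonlinear Anal.}, 8:851--856, 1984.

\bibitem{MM}
L. Malaguti and C. Marcelli.
Sharp profiles in degenerate and doubly degenerate Fisher-KPP equations.
\emph{J. Differential Equations}, 195:471--496, 2003.

\bibitem{MS}
L. Malaguti and E. Sovrano.
Wavefronts for a degenerate reaction-diffusion system with application to bacterial growth models.
arXiv:2407.10218, 2024.

\bibitem{MHSED}
K. Mitra, J.M. Hughes, S. Sonner, H.J. Eberl, and J.D. Dockery.
Travelling waves in a PDE--ODE coupled system with nonlinear diffusion.
arXiv:2202.07748, 2022. Published as: Travelling waves in a PDE--ODE coupled model of cellulolytic biofilms with nonlinear diffusion, \emph{J. Dynam. Differential Equations}, 36:3037--3071, 2024. Statements and numbering are cited from the arXiv version.

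\bibitem{MST}
E. Mu\~noz-Hern\'andez, E. Sovrano, and V. Taddei.
Coupled reaction-diffusion equations with degenerate diffusivity: wavefront analysis.
arXiv:2311.05385, 2023.

\bibitem{SGM}
F. S\'anchez-Gardu\~no and P.K. Maini.
Existence and uniqueness of a sharp travelling wave in degenerate non-linear diffusion Fisher-KPP equations.
\emph{J. Math. Biol.}, 33:163--192, 1994.

\end{thebibliography}
\end{document}
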